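\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Dom{\mathcal D}
\def\Sing{\mathcal E}
\def\eps{\varepsilon}
\def\csym{{}^c\sigma}
\def\cT{{}^cT}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\bgres}{bg-res}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Resolvents up to the boundary of a sector]{Resolvents of elliptic cone operators up to the boundary of a sector}
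\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper and lower bounds for the resolvents of general closed extensions of elliptic cone operators as the spectral parameter approaches the boundary of a maximal sector of ellipticity. The region in which the bounds hold depends on the multiplicity of the eigenvalues of the principal symbol on that boundary, and it is shown to be optimal for every multiplicity. The proof rests on a differential inequality along complex dilations.
\end{abstract}

\maketitle

\section{Introduction}

Gil, Krainer, and Mendoza \cite{GKM2} carried Seeley's theorem on rays of minimal growth \cite{Seeley} over to general closed extensions of elliptic cone operators. Their theorem applies to closed sectors that make a positive angle with all eigenvalues of the principal symbol. The aim of this paper is to let that angle tend to zero as $|\lambda|\to\infty$, to determine how fast it may do so, and to estimate the resolvent in the resulting region.

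The hypotheses of \cite{GKM2} were given a geometric form in \cite{GKM1,GKM3}. The theory was extended to boundary value problems in \cite{Kr}, to trace expansions in \cite{GKM4}, and to the $H_\infty$-calculus in \cite{SS}. In all these works $\lambda$ stays in a closed sector of ellipticity. On a closed manifold one can go much further. An elliptic operator of order $m$ with Hermitian principal symbol is a lower order perturbation of a selfadjoint one, so its resolvent is $O(|\Im\lambda|^{-1})$ for large $\lambda$ with $|\Im\lambda|\ge C|\lambda|^{1-1/m}$, cf.\ \cite{Agmon}. For cone operators this argument fails: the lower order terms are as singular at the boundary as the leading ones, and the domain need not be selfadjoint. The closest result known to us is due to Hintz \cite{Hintz}. He treats second order operators with the principal part of a conic Laplacian and nonsymmetric singular terms, assuming the invertibility of a scattering problem on the exact cone. He obtains microlocal high energy estimates, finer than ours in that setting, and shows that they can lose a power of $|\lambda|$.

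Let $A\in x^{-m}\Diff^m_b(M;E)$ be $c$-elliptic, with model operator $A_\wedge$. Let $\Lambda$ be an \emph{open} sector that contains no eigenvalue of the principal symbol $\csym(A)$ and meets the background resolvent set of $A_\wedge$. By \cite[Theorem~4.1]{GKM2}, every ray of minimal growth of a closed extension lies in such a sector. We are mainly interested in maximal sectors, whose boundary rays do contain eigenvalues of $\csym(A)$. Three quantities, defined in Section~\ref{sec-Rays}, govern the resolvent of a closed extension $A_\Dom$ of index zero:
\begin{itemize}
\item the angle $\eps(\lambda)$ between $\lambda$ and $\partial\Lambda$;
\item the gap $\delta(\lambda)\in[0,1]$ between two finite dimensional spaces of singular functions, given by the rescaled domain and by the kernel of the model operator;
\item the largest multiplicity $\ell$ of an eigenvalue of $\csym(A)$ on $\partial\Lambda$, with $\ell=1$ for all scalar or normal symbols.
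\end{itemize}
Put
\begin{equation}\label{alphaGamma}
\alpha(s)=\begin{cases}s^{-1/m}\log s,&\ell=1,\\ (\log s)^{-1/(\ell-1)},&\ell\ge2,\end{cases}
\qquad
\Gamma(\eps)=\begin{cases}4/\eps,&\ell=1,\\ \exp(\eps^{1-\ell}),&\ell\ge2.\end{cases}
\end{equation}
We will prove in Section~\ref{sec-Resolvents} (see Theorem~\ref{Main}) that $A_\Dom-\lambda$ is invertible, with
\[
\frac{\Gamma(\eps(\lambda))^{-N}}{\delta(\lambda)}\le 1+|\lambda|\,\|(A_\Dom-\lambda)^{-1}\|\le\frac{\Gamma(\eps(\lambda))^{N}}{\delta(\lambda)},
\]
for all large $\lambda\in\Lambda$ such that $\eps(\lambda)\ge c\,\alpha(|\lambda|)$ and $\delta(\lambda)\ge|\lambda|^{-(1-\eta)/m}$. Here $\eta>0$ is arbitrary. The constant $c$ must be large if $\ell=1$ and is arbitrary if $\ell\ge2$. The case in which $\eps$ and $\delta$ are bounded below is the resolvent estimate of \cite[Theorem~6.9]{GKM2}. For a dilation invariant domain, and for every closed extension of a conic Laplacian, a single ray of minimal growth of the model operator already gives the upper bound on the whole region $\eps\ge c\,\alpha(|\lambda|)$, for large $|\lambda|$.

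These regions cannot be improved, apart from the value of $c$ when $\ell=1$. There is a scalar operator with real symbol and constant $\delta>0$ whose eigenvalues satisfy $\eps(\lambda)\sim\alpha(|\lambda|)$, so the classical parabola is not valid on cones. For every $\ell\ge2$ and every function $\phi$ tending to zero there is a system with constant $\delta>0$ that has infinitely many eigenvalues with $\eps(\lambda)>\phi(|\lambda|)\alpha(|\lambda|)$. The exponent $1/m$ in the condition on $\delta$ is also optimal. We do not determine the best value of $N$.

The proof goes as follows. After scaling by $h=|\lambda|^{-1/m}$, the principal symbol alone controls $A-\lambda$ on the set $x\gtrsim\eps^{-\ell}$. On the complementary set the generator of dilations has size $O(\eps^{-\ell})$. Hence a real dilation changes the resolvent at the relative rate $O(\eps^{-\ell})$. By the Cauchy--Riemann equation the same is true of an imaginary dilation, which rotates $\lambda$ into the interior of $\Lambda$. Integrating this rate produces $\Gamma$. The argument combines dilation analyticity \cite{AC} with the method of differential inequalities of Mourre \cite{Mourre}, and almost analytic extensions take the place of the higher commutators of \cite{JMP}. The treatment of multiple eigenvalues follows Bronshtein's method for hyperbolic operators \cite{Br79,Br80}. The comparison of the domains of $A$ and $A_\wedge$ is taken from \cite{GKM2}.

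Sections~\ref{sec-Prelim} and~\ref{sec-Domains} fix the notation and recall the description of the closed extensions. In Section~\ref{sec-Rays} we state the ray conditions and derive the estimates away from the boundary of $M$. Section~\ref{sec-Dilations} contains the differential inequality, Section~\ref{sec-Resolvents} the main theorem, and Section~\ref{sec-Examples} the examples. A local semiclassical estimate is proved in the appendix.

\section{Preliminaries}\label{sec-Prelim}

Let $M$ be a compact $n$-manifold with boundary $Y$, let $E\to M$ be a Hermitian bundle, and let $Y^\wedge=[0,\infty)\times Y$. We choose the defining function $x$ so that $\{x<3\}$ is a collar on which the $b$-density and $E$ are of product type. We write $H$ for the space $x^{-m/2}L^2_b$ on $M$ or on $Y^\wedge$, and $\|\cdot\|$ for its norm. A subscript such as $r\ge t$ indicates the set over which a norm is taken. We fix $\omega\in C^\infty(\R;[0,1])$ with $\omega=1$ on $(-\infty,1]$ and $\omega=0$ on $[2,\infty)$.

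Throughout, $A\in x^{-m}\Diff_b^m(M;E)$, $m\ge1$, is $c$-elliptic, that is, $\csym(A)$ is invertible on $\cT^*M\setminus0$. On the collar,
\[
A=x^{-m}P(x),\qquad P(w)=\sum_{k=0}^m a_k(w)(xD_x)^k,
\]
where $a_k(w)\in\Diff^{m-k}(Y;E)$ is smooth in $w$. Substitutions for $w$ are made in the coefficients $a_k$. Let $\sum w^jP_j$ be the Taylor series of $P(w)$ at $0$. The model operator is $A_\wedge=x^{-m}P_0$, with graph norm $\|u\|_{A_\wedge}=\|u\|+\|A_\wedge u\|$. For a family $Q(x)$ of the same form as $P(x)$, we denote by $|Q(x)|$ the maximum of its coefficients in a finite atlas of $Y$ and of their derivatives of order at most $m+1$ with respect to $x\partial_x$ and $\partial_y$.

The dilations $\kappa_\varrho u(x,y)=\varrho^{m/2}u(\varrho x,y)$ are unitary on $Y^\wedge$. Their generator is $\mathfrak a=x\partial_x+m/2$, and $\varrho^m\kappa_\varrho A_\wedge\kappa_\varrho^{-1}=A_\wedge$.

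\begin{definition}
A \emph{scaled operator} is an operator $T=B-\mu$ with $|\mu|=1$, together with a function $r$, of one of the following kinds. Here $0<h\le1$.
\begin{enumerate}[$(i)$]
\item On $M$: $B=h^mA$ and $r=x/h$.
\item On $Y^\wedge$: $r=x$, and either $B=A_\wedge$ or $B=x^{-m}P(\varphi(hx))$, where $\varphi(w)=w\,\omega(w/x_*)$ and $0<x_*\le1/2$.
\end{enumerate}
\end{definition}

Note that $(w\partial_w)^j\varphi=O(x_*)$ for all $j$, and that all values of the principal symbol of $B$ are values of $\csym(A)$.

Let $g_b$ be a $b$-metric, of product type on the collar or on $Y^\wedge$, with covariant derivative $\nabla$. Let $W$ be the space with the norm
\[
\|u\|_W^2=\sum_{j\le m}\|\langle r\rangle^{-j}\nabla^ju\|^2 .
\]
The metrics $\langle r\rangle^2g_b$ have uniformly bounded geometry. With respect to them, $(r/\langle r\rangle)^mT$ is uniformly elliptic with uniformly smooth coefficients. Summing the interior elliptic estimates on balls of fixed radius, we get
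\begin{align}
\|u\|_W&\le C(\|u\|+\|Tu\|),\label{Ell}\\
\|u\|_{W(a\le r\le b)}&\le C\big(\|u\|_{a-1\le r\le b+1}+\|Tu\|_{a-1\le r\le b+1}\big),\quad 2\le a<b\le\infty,\label{EllLoc}
\end{align}
whenever the right sides are finite. If $\chi=\omega(1+(r-t)/L)$ with $t\ge L\ge1$, then all derivatives of $\chi$ are $O(L^{-1})$ in these metrics. Hence
\begin{equation}\label{Comm}
\|[T,\chi]u\|\le CL^{-1}\|u\|_{W(t\le r\le t+L)}.
\end{equation}
The constants do not depend on $h$, $x_*$, or $\mu$. These estimates also hold for the formal adjoint $T^\star$. On $Y^\wedge$ they persist when $x^{-m}Q(x)$ is added to $T$, if $\sup|Q|$ is small.

For an operator $T$ with a given domain we put
\[
\nu(T)=\inf_{u\ne0}\frac{\|Tu\|}{\|u\|+\|Tu\|}\in[0,1].
\]
If $T$ is Fredholm of index zero, then it is invertible exactly when $\nu(T)>0$, and in that case $\nu(T)^{-1}=1+\|T^{-1}\|$.

\section{Closed extensions}\label{sec-Domains}

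The facts in this section are from \cite{Le97,GiMe01} and \cite[Sections~3 and~6]{GKM2}. The minimal domains $\Dom_{\min}$ of $A$ and $\Dom_{\wedge,\min}$ of $A_\wedge$ coincide near $Y$. There they embed continuously in $x^{m/2-\beta}H^m_b$ for every $\beta>0$. In particular,
\begin{equation}\label{Dmin}
\sum_{j\le m}\|x^{1-m}\nabla^jv\|_{x\le2}\le C\|v\|_{A_\wedge},\qquad v\in\Dom_{\wedge,\min}.
\end{equation}
The maximal domains are the topological direct sums
\begin{equation}\label{Dmax}
\Dom_{\wedge,\max}=\Dom_{\wedge,\min}\oplus\omega\Sing,\qquad
\Dom_{\max}=\Dom_{\min}\oplus\omega\theta^{-1}\Sing .
\end{equation}
Here $\Sing=\bigoplus\Sing_\sigma$ is a finite dimensional $\kappa$-invariant space of solutions of $A_\wedge\psi=0$. The index $\sigma$ runs over the boundary spectrum in $|\Im\sigma|<m/2$, and the elements of $\Sing_\sigma$ are $x^{i\sigma}$ times polynomials in $\log x$ with coefficients in $C^\infty(Y;E)$. The map $\theta^{-1}$ is a sum $e_0+\dots+e_{m-1}$ with $e_0=I$. For $\psi\in\Sing_\sigma$, the function $e_j\psi$ is $x^{i\sigma+j}$ times such a polynomial, and
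\begin{equation}\label{Recursion}
\sum_{j+k=p}x^kP_ke_j\psi=0,\qquad 0\le p<m .
\end{equation}
We have continued the recursion of \cite{GKM2} up to $j=m-1$. The terms with $\Im\sigma-j<-m/2$ lie in $\Dom_{\min}$ near $Y$ and do not affect the domains.

The closed extensions $A_\Dom$ correspond to the subspaces $D\subset\Sing$ via $\Dom=\Dom_{\min}\oplus\omega\theta^{-1}D$. They are Fredholm, of index $\Ind A_{\Dom_{\min}}+\dim D$, and their spectrum is $\C$ unless this index is zero. We write $A_{\wedge,D}$ for $A_\wedge$ with the domain $\Dom_{\wedge,\min}\oplus\omega D$, and $[u]\in\Sing$ for the singular part of $u\in\Dom_{\wedge,\max}$. All these domains are preserved by smooth functions of $x$ that are constant near $0$ and near $\infty$.

On finite sums of terms $c(y)x^z\log^kx$ the action $\kappa_\zeta$ is defined for complex $\zeta$ by substitution, and it is an entire function of $\log\zeta$. We fix a Hermitian norm on $\Sing$ and put
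\[
\gap(D,K)=\min\{\dist(\psi,K):\psi\in D,\ |\psi|=1\},\qquad\gap(0,K)=1 .
\]
This changes by a bounded factor if $D$ and $K$ are moved by an automorphism from a compact set.

\section{Ray conditions}\label{sec-Rays}

Let $\Lambda=\{\lambda\ne0:\vartheta_1<\arg\lambda<\vartheta_2\}$ with $0<\vartheta_2-\vartheta_1\le2\pi$. Powers of $\lambda\in\Lambda$ refer to this determination of the argument. The background resolvent set $\bgres A_\wedge$ consists of the $\lambda$ for which $A_\wedge-\lambda$ is injective on $\Dom_{\wedge,\min}$ and surjective on $\Dom_{\wedge,\max}$. From now on we assume
\begin{equation}\label{Ray}
\spec(\csym(A))\cap\Lambda=\varnothing\ \text{ on }\cT^*M,\qquad \Lambda\cap\bgres A_\wedge\ne\varnothing .
\end{equation}
Let $K_\lambda\subset\Sing$ be the space of singular parts of the solutions $u\in\Dom_{\wedge,\max}$ of $(A_\wedge-\lambda)u=0$. The next two lemmas are essentially contained in \cite{GKM1,GKM4}.

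\begin{lemma}\label{LemmaK}
We have $\Lambda\subset\bgres A_\wedge$, and there is a subspace $K\subset\Sing$ with $K_\lambda=\kappa_{\lambda^{1/m}}K$ for all $\lambda\in\Lambda$. Both $A_\Dom$ and $A_{\wedge,D}-\lambda$ have index $\dim D-\codim K$.
\end{lemma}

\begin{proof}
On $\Dom_{\wedge,\min}$ and on $\Dom_{\wedge,\max}$, $A_\wedge-\lambda$ is a holomorphic Fredholm family in $\Lambda$ \cite[Remark~5.26]{GKM2}. The dimensions of its kernel and cokernel are constant off a discrete set. This set is invariant under dilations, hence empty, and the first claim follows. Consequently $K_\lambda$ is holomorphic in $\lambda$. The holomorphic family $\kappa_{\lambda^{1/m}}^{-1}K_\lambda$ is constant on rays, so it is constant. The index of $A_\wedge-\lambda$ on $\Dom_{\wedge,\max}$ is $\dim K$. On $\Dom_{\wedge,\min}$ it is therefore $-\codim K$, and this equals $\Ind A_{\Dom_{\min}}$ by \cite[Corollary~5.35]{GKM2}.
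\end{proof}

We consider only subspaces $D$ with $\dim D=\codim K$. All constants below are independent of $D$.

\begin{lemma}\label{Interior}
For $\mu$ in a compact subset of $\Lambda$ we have $\nu(A_{\wedge,D}-\mu)\asymp\gap(D,K_\mu)$.
\end{lemma}

\begin{proof}
Let $g=\gap(D,K_\mu)$, let $u$ be in the domain, and let $f=(A_\wedge-\mu)u$. By surjectivity on $\Dom_{\wedge,\max}$, there is $k$ in the kernel of the maximal operator with $\|u-k\|_{A_\wedge}\le C\|f\|$. By injectivity on $\Dom_{\wedge,\min}$, we have $\|k\|\le C|[k]|$. Since $g|[u]|\le|[u]-[k]|\le C\|f\|$, it follows that $g\|u\|\le C\|f\|$.

Conversely, if $D\ne0$, choose $\psi\in D$ with $|\psi|=1$ and $k$ in the kernel with $|\psi-[k]|=g$. Then $u=k+\omega(\psi-[k])$ is in the domain, $\|(A_\wedge-\mu)u\|\le Cg$, and $\|u\|_{A_\wedge}\ge1/C$.
\end{proof}

\begin{definition}
For $\lambda\in\Lambda$ let
\[
\eps(\lambda)=\min(\arg\lambda-\vartheta_1,\vartheta_2-\arg\lambda),\qquad
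\delta(\lambda)=\gap\big(\kappa_{\lambda^{1/m}}^{-1}D,K\big).
\]
Let $\ell=1$ if $\csym(A)$ is normal with respect to some Hermitian metric on $E$, or if it has no eigenvalue on $\partial\Lambda$ over $\cT^*M\setminus0$. Otherwise let $\ell$ be the largest algebraic multiplicity of such an eigenvalue.
\end{definition}

The function $\Gamma$ of \eqref{alphaGamma} is decreasing and at least $\Gamma(\pi)>1$ on $(0,\pi]$. So constants and powers of $1/\eps$ are bounded by powers of $\Gamma(\eps)$. Moreover,
\begin{equation}\label{GammaInt}
\int_\eps^\pi t^{-\ell}\,dt\le\log\Gamma(\eps).
\end{equation}

\begin{proposition}\label{Outer}
There are $c_1,C_1>0$ with the following property. Let $T=B-\mu$ be a scaled operator with $\mu\in\Lambda$, and let $L=C_1\eps(\mu)^{-\ell}\ge2$. Then for $t\ge L$,
\begin{align}
\|u\|_{W(r\ge t+L)}&\le L\|Tu\|_{r\ge t}+\tfrac12\|u\|_{W(t\le r\le t+L)},\label{Step}\\
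\|u\|_{W(r\ge t)}&\le 2L\|Tu\|+C2^{-t/L}(\|u\|+\|Tu\|).\label{Decay}
\end{align}
In \eqref{Step} we assume $\|u\|_{W(r\ge t)}<\infty$, and in \eqref{Decay} we assume $u,Tu\in H$. The same holds for $T^\star$. On $Y^\wedge$ it also holds for $T+x^{-m}Q(x)$ and its formal adjoint, if $\sup|Q|\le c_1\eps(\mu)^\ell$.
\end{proposition}

\begin{proof}
Write $\eps=\eps(\mu)$. We first show that, for $C_0$ large,
\begin{equation}\label{OuterEst}
\eps^\ell\|v\|_W\le C\|Tv\|\quad\text{if $v\in W$ is supported in }\{r\ge C_0\eps^{-\ell}\}.
\end{equation}
Use charts of fixed size with coordinates $z=(\log(x/x_j),y)$, where $x_j$ runs over the integer powers of $e$. On $M$, add finitely many interior charts. Let $\sum\phi_j^2=1$ be a subordinate, uniformly smooth partition of unity with bounded overlap. On each chart $r$ is comparable to a constant $1/\hbar$. Only charts with $\hbar\le C\eps^\ell/C_0$ meet the support of $v$.

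In such a chart, the norm of $W$ is, up to a constant factor, equivalent to the semiclassical $H^m$ norm. We have $B=p(z,\hbar D)+O(\hbar)$ and $[B,\phi_j]=O(\hbar)$ as maps from $H^m$ to $L^2$, where $p$ is a pullback of $\csym(A)$ as in Lemma~\ref{Local}. That lemma gives
\[
\eps^\ell\|\phi_jv\|_W\le C\|\phi_jTv\|+CC_0^{-1}\eps^\ell\|v\|_{W(\operatorname{supp}\phi_j)}.
\]
Summing the squares proves \eqref{OuterEst}. The proof for $T^\star$ is the same. The perturbation $x^{-m}Q$ is absorbed if $c_1$ is small.

Apply \eqref{OuterEst} to $(1-\chi)u$ with $\chi$ as in \eqref{Comm}. If $C_1$ is large we obtain \eqref{Step}. Iterating \eqref{Step} for $t=L,2L,\dots$ and using \eqref{Ell} gives \eqref{Decay}.
\end{proof}

\section{Complex dilations}\label{sec-Dilations}

Fix $\lambda\in\Lambda$ and put $h=|\lambda|^{-1/m}$, $\eps=\eps(\lambda)$. We assume that $\eps=\arg\lambda-\vartheta_1$; in the other case the sign of $\tau$ below is reversed. Let $\zeta=e^{s+i\tau}$. Except when differentiating in $s$ we take $|\zeta|=h$ and $0\le\tau\le\tau_0$, where $e^{im\tau_0}\lambda$ lies on the bisector of $\Lambda$. Then $\mu=\zeta^m\lambda$ satisfies $|\mu|=1$ and $\eps(\mu)=\eps+m\tau$. The dilated model operator is
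\[
T_{\wedge,\zeta}=A_{\wedge,\kappa_\zeta D}-\zeta^m\lambda .
\]

To dilate $A$ itself we need a function $P_*(w)$ of $w\in\C$. Recall that a smooth compactly supported function on $\R$ has a smooth compactly supported extension to $\C$ whose $\bar w$-derivative vanishes to infinite order on $\R$ \cite[Chapter~8]{DS}. We call it an almost analytic extension.
\begin{itemize}
\item If $\ell=1$, let $x_*$ be a small constant, to be fixed in Lemma~\ref{Family}. Let $P_*-P_0$ be an almost analytic extension of $P(\varphi(w))-P_0$, after continuing the latter smoothly to $w<0$. We restrict $\tau$ by $\tau\le h^\gamma$ for some fixed $\gamma>0$.
\item If $\ell\ge2$, let $x_*=h^{1/2}$ and $P_*(w)=P_0+\omega(|w|/x_*)(\tilde P(w)-P_0)$. Here $\tilde P$ is a fixed almost analytic extension of $P$ near $0$. We assume $\eps^\ell\ge h^{1/4}$.
\end{itemize}
In both cases $P_*=P$ on $[0,x_*]$, and $P_*$ has the Taylor series $\sum w^jP_j$ at $0$. Define
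\[
A_\zeta=x^{-m}P_*(\zeta x),\qquad T_\zeta=A_\zeta-\zeta^m\lambda,\qquad \Dom_\zeta=\Dom_{\wedge,\min}\oplus\omega\kappa_\zeta\theta^{-1}D,
\]
and give $T_\zeta$ the domain $\Dom_\zeta$. The function $P_*$ is kept fixed when $\zeta$ varies. Statements about $T_\zeta$ are made under the restrictions just listed and for small $h$. The number $\gamma$ affects only how small $h$ must be and the constants in the terms $O(h^\infty)$.

\begin{lemma}\label{Family}
The constant $x_*$ in the case $\ell=1$ can be chosen so that, in both cases, the following hold.
\begin{enumerate}[$(i)$]
\item $T_\zeta$ and $T_\zeta^\star$ satisfy \eqref{Ell}--\eqref{Comm}, \eqref{Step}, and \eqref{Decay} with $L=C_1(\eps+m\tau)^{-\ell}$.
\item Let $J_\zeta(v,\psi)=v+\omega\kappa_\zeta\theta^{-1}\psi$. Then $T_\zeta J_\zeta:\Dom_{\wedge,\min}\oplus D\to H$ is Fredholm of index zero and depends smoothly on $(s,\tau)$.
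\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell=1$, Taylor's formula in $\tau$ gives
\[
|P_*(\zeta x)-P(\varphi(hx))|\le Cx_*\tau+C_*\tau^2,
\]
where $C$ does not depend on $x_*$, although $C_*$ may. This is at most $c_1(\eps+m\tau)$ if first $x_*$ and then $h$ is small. If $\ell\ge2$, then $|P_*(\zeta x)-P_0|\le Ch^{1/2}\le c_1\eps^\ell$. So Proposition~\ref{Outer} applies and gives $(i)$. In both cases we also have
\begin{equation}\label{Coeff}
|P_*(\zeta x)-P_0|\le\min(Cx_*,\,C_*hx).
\end{equation}

By \eqref{Dmin}, $A_\zeta$ is bounded on $\Dom_{\wedge,\min}$ and smooth in $\zeta$ there. On the support of $\omega$ write
\begin{equation}\label{Taylor}
P_*(\zeta x)=\sum_{k<m}(\zeta x)^kP_k+O(|\zeta x|^m).
\end{equation}
Applying $\kappa_\zeta$ to \eqref{Recursion} shows that the terms with $j+k<m$ cancel in $A_\zeta\kappa_\zeta\theta^{-1}\psi$. The remaining terms are in $H$ near $Y$ and are smooth in $\zeta$.

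It remains to compute the index. Let $G=A_\zeta-A_\wedge$. By \eqref{Coeff}, \eqref{Dmin}, and \eqref{Ell}, we have $\|Gv\|\le\frac12\|v\|_{A_\wedge}$ on $\Dom_{\wedge,\min}$ if $x_*$ and $h$ are small. Let $\omega'$ be a cut-off function equal to $1$ near the support of the coefficients of $G$. Then
\[
\|Gv\|=\|G\omega'v\|\le\tfrac12\|(A_\wedge-\mu)v\|+\|[A_\wedge,\omega']v\|+\|\omega'v\|.
\]
The last two terms come from compact operators on $\Dom_{\wedge,\min}$, and $A_\wedge-\mu$ is bounded below on that space. So $A_\wedge+pG-\mu$ is semi-Fredholm there for $0\le p\le1$. Its index is constant in $p$, hence equal to $-\codim K=-\dim D$.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{DiffIneq}
The function $\nu(\tau)=\nu(T_{he^{i\tau}})$ is Lipschitz continuous, and
\[
|\nu'(\tau)|\le C(\eps+m\tau)^{-\ell}\nu(\tau)+O(h^\infty)\quad\text{almost everywhere}.
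\]
For $T_{\wedge,\zeta}$ the same holds without the term $O(h^\infty)$, for all $h>0$ and $0\le\tau\le\tau_0$.
\end{proposition}

\begin{proof}
If $T_{\zeta_0}$ is not invertible, then $T_{\zeta_0}J_{\zeta_0}\xi=0$ for some $\xi\ne0$. Testing with $J_\zeta\xi$ shows that $\nu(T_\zeta)\to0$ as $\zeta\to\zeta_0$. It therefore suffices to prove the inequality on the open set where $T_\zeta$ is invertible. There
\[
R=T_\zeta^{-1}=J_\zeta(T_\zeta J_\zeta)^{-1}
\]
is smooth in $(s,\tau)$. Put $\mathsf n=1+\|R\|=1/\nu$ and $\dot R=\partial_sR$, and let $L$ be as in Lemma~\ref{Family}. Since $T_\zeta^\star R^*=I$ in the sense of distributions, \eqref{Ell} gives
\begin{equation}\label{RW}
\|Rf\|_W+\|R^*f\|_W\le C\mathsf n\|f\|.
\end{equation}

\smallskip
{\sc Step 1:} \emph{Real dilations near the boundary.} For $\varrho>0$ we have $\kappa_\varrho\Dom_\zeta=\Dom_{\varrho\zeta}$ and $T_{\varrho\zeta}=\varrho^m\kappa_\varrho T_\zeta\kappa_\varrho^{-1}$. Hence
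\[
(T_{\varrho\zeta}^{-1}f,g)=\varrho^{-m}(R\kappa_\varrho^{-1}f,\kappa_\varrho^{-1}g).
\]
Take $f,g$ smooth and compactly supported in $\{0<r<3L\}$, and differentiate at $\varrho=1$:
\[
(\dot Rf,g)=-m(Rf,g)+(f,\mathfrak aR^*g)+(\mathfrak aRf,g).
\]
Since $\|\mathfrak au\|_{r\le3L}\le CL\|u\|_W$, the estimate \eqref{RW} yields
\begin{equation}\label{Inner}
\|\Pi\dot R\,\Pi\|\le CL\mathsf n,
\end{equation}
where $\Pi$ is multiplication by the characteristic function of $\{r\le3L\}$.

\smallskip
{\sc Step 2:} \emph{Removal of $\Pi$.} For $f\in H$, the section $u=\dot Rf$ satisfies $T_\zeta u=-(\partial_sT_\zeta)Rf$ in the sense of distributions. On $\{r\ge1\}$ the operator $\partial_sT_\zeta$ is uniformly bounded from $W$ to $H$. So $\|T_\zeta u\|_{r\ge1}\le C\mathsf n\|f\|$. By \eqref{EllLoc} and \eqref{Step} with $t=L$,
\[
\|u\|_{r\ge2L}\le CL\mathsf n\|f\|+C\|u\|_{r\le3L}.
\]
The same reasoning applies to $\dot R^*f$ and $T_\zeta^\star$. Thus
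\[
\|\dot Rf\|\le CL\mathsf n\|f\|+C\|\Pi\dot Rf\|,\qquad
\|\dot R^*f\|\le CL\mathsf n\|f\|+C\|\Pi\dot R^*f\|.
\]
The second inequality and \eqref{Inner} give $\|\Pi\dot R\|=\|\dot R^*\Pi\|\le CL\mathsf n$. The first then gives
\begin{equation}\label{RealDil}
\|\partial_sR\|\le CL\mathsf n .
\end{equation}

\smallskip
{\sc Step 3:} \emph{The Cauchy--Riemann equation.} Both $J_\zeta$ and $\zeta^m\lambda$ are holomorphic in $s+i\tau$. Hence
\[
(\partial_s+i\partial_\tau)R=-RZR,\qquad Z=2x^{-m}(\bar w\partial_{\bar w}P_*)(\zeta x).
\]
If $\ell=1$, the coefficients of $x^mZ$ are $O(\tau^j\min(x,1)^m)$ for every $j$. Since $\tau\le h^\gamma$, the norm of $Z:W\to H$ is $O(h^\infty)$.

If $\ell\ge2$, these coefficients are $O(h^\infty\min(x,1)^m)$ on $\{r\le h^{-1/2}\}$, and they are bounded elsewhere. Apply \eqref{Decay} with $t=h^{-1/2}$. As $L\le C_1h^{-1/4}$, we find $\|ZRf\|\le(CL+O(h^\infty)\mathsf n)\|f\|$.

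In both cases $\|RZR\|\le CL\mathsf n+O(h^\infty)\mathsf n^2$. Together with \eqref{RealDil}, this gives
\[
|\nu'|\le\mathsf n^{-2}\|\partial_\tau R\|\le CL\nu+O(h^\infty).
\]
For $T_{\wedge,\zeta}$ we use the same proof with $P_*=P_0$ and $\theta=I$. Then $Z=0$, and no restriction on $h$ or $\tau$ is needed.
\end{proof}

\begin{corollary}\label{Model}
There is $N_0$ such that, for all $\lambda\in\Lambda$ and $0\le\tau\le\tau_0$,
\[
\Gamma(\eps+m\tau)^{-N_0}\delta(\lambda)\le\nu(T_{\wedge,he^{i\tau}})\le\Gamma(\eps+m\tau)^{N_0}\delta(\lambda).
\]
For $\tau=0$ the middle term equals $\nu\big(|\lambda|^{-1}(A_{\wedge,D}-\lambda)\big)$.
\end{corollary}

\begin{proof}
At $\tau=\tau_0$, Lemma~\ref{Interior} gives $\nu(T_{\wedge,\zeta})\asymp\gap(\kappa_\zeta D,K_\mu)$. By Lemma~\ref{LemmaK}, the pair $(\kappa_\zeta D,K_\mu)$ is the image of $(\kappa_{\lambda^{1/m}}^{-1}D,K)$ under the fixed automorphism $\kappa_{\mu^{1/m}}$. So this gap is comparable to $\delta(\lambda)$. Now use Proposition~\ref{DiffIneq}, Gronwall's inequality, and \eqref{GammaInt}. The last statement follows by conjugation with $\kappa_h$.
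\end{proof}

\section{Resolvents}\label{sec-Resolvents}

\begin{theorem}\label{Main}
Let $A\in x^{-m}\Diff_b^m(M;E)$ be $c$-elliptic and let the open sector $\Lambda$ satisfy \eqref{Ray}. There are constants $N,c_0>0$ with the following property. Let $0<\eta<1$ and $c>0$, with $c\ge c_0$ if $\ell=1$. Then there is $R_0$ such that, for every closed extension $A_\Dom$ of index zero and every $\lambda\in\Lambda$ with
\[
|\lambda|\ge R_0,\qquad\eps(\lambda)\ge c\,\alpha(|\lambda|),\qquad\delta(\lambda)\ge|\lambda|^{-(1-\eta)/m},
\]
the operator $A_\Dom-\lambda$ is invertible and
\begin{equation}\label{MainEst}
\Gamma(\eps(\lambda))^{-N}\le\delta(\lambda)\big(1+|\lambda|\,\|(A_\Dom-\lambda)^{-1}\|\big)\le\Gamma(\eps(\lambda))^{N}.
\end{equation}
\end{theorem}

We discuss some consequences before giving the proof. Suppose that a closed sector satisfies the hypotheses of \cite[Theorem~6.9]{GKM2}. Apart from the origin, it then lies in an open sector with \eqref{Ray}. The index of $A_\Dom$ is zero by Lemma~\ref{LemmaK}. On the closed sector $\eps$ is bounded below, and so is $\delta$ for large $\lambda$, by Corollary~\ref{Model}. Thus \eqref{MainEst} contains the minimal growth asserted there. In many cases the same hypotheses, even on one ray, give much more.

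\begin{corollary}\label{OneRay}
Assume \eqref{Ray}, and assume that $\Lambda$ contains a ray of minimal growth for $A_{\wedge,D}$. Suppose that $\kappa_\varrho^{-1}D$ converges as $\varrho\to\infty$. This holds if $D$ is $\kappa$-invariant. It holds for every $D$ if the points of the boundary spectrum in $|\Im\sigma|<m/2$ have the same real part, as they do for conic Laplacians. Then, with $c$ as in Theorem~\ref{Main},
\[
\|(A_\Dom-\lambda)^{-1}\|\le C|\lambda|^{-1}\Gamma(\eps(\lambda))^N
\]
for all large $\lambda\in\Lambda$ with $\eps(\lambda)\ge c\,\alpha(|\lambda|)$.
\end{corollary}

\begin{proof}
The limit $D_\infty$ is invariant under $\kappa_\varrho$, hence under $\kappa_\zeta$ for complex $\zeta$. Therefore $\delta(\lambda)\to\gap(D_\infty,K)$ as $|\lambda|\to\infty$, uniformly in $\Lambda$. The limit is positive by Corollary~\ref{Model} applied on the given ray, and Theorem~\ref{Main} gives the estimate. If the real parts agree, the Pl\"ucker vector of $\kappa_\varrho^{-1}D$ is a scalar multiple of a finite sum $\sum\varrho^a(\log\varrho)^kw_{a,k}$ with real exponents $a$. It converges projectively to its leading coefficient.
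\end{proof}

The proof of the theorem uses two comparison lemmas.

\begin{lemma}\label{Glue}
Let $T_1$ satisfy \eqref{Comm} and \eqref{Decay}. Let $t\ge L$ and $\chi=\omega(r/t)$. Suppose that for each $u$ in the domain of $T_1$ there is $u'$ in the domain of an operator $T_2$ with
\[
\|u'-\chi u\|+\|T_2u'-T_1\chi u\|\le\beta(\|u\|+\|T_1u\|).
\]
Then $\nu(T_2)\le C\big(L\nu(T_1)+\beta+2^{-t/L}\big)$.
\end{lemma}

\begin{proof}
Let $F=\|T_1u\|$, $U=\|u\|+F$, and $\beta'=\beta+2^{-t/L}$. By \eqref{Comm} and \eqref{Decay},
\[
\nu(T_2)\|u'\|\le\|T_2u'\|\le\beta U+F+Ct^{-1}\|u\|_{W(r\ge t)}\le CF+C\beta'U.
\]
Again by \eqref{Decay}, $U\le\|u'\|+CLF+C\beta'U$. Since $\nu(T_2)\le1$, we get $\nu(T_2)U\le CLF+C\beta'U$. Divide by $U$ and take the infimum over $u$.
\end{proof}

\begin{lemma}\label{Compare}
Let $t=h^{-\eta/4}$. For small $h$, the operators $T_\zeta$ and $T_{\wedge,\zeta}$ satisfy the hypothesis of Lemma~\ref{Glue} on their domains, in either order, with $\beta=Cht$.
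\end{lemma}

\begin{proof}
Let $\Theta=\kappa_\zeta\theta^{-1}\kappa_\zeta^{-1}$. For $v\in\Dom_{\wedge,\min}$ and $\psi\in\kappa_\zeta D$, put $\hat u=v+\omega\psi$ and $u=v+\omega\Theta\psi$. This defines a bijection between the two domains.

For $\psi\in\Sing_\sigma$ we have $\Theta\psi=\sum_{j<m}\zeta^j\psi_j$. Here $\psi_0=\psi$, and $\psi_j$ is $x^{i\sigma+j}$ times a polynomial in $\log x$ and $\log\zeta$. The $\psi_j$ satisfy the recursion \eqref{Recursion} in place of the $e_j\psi$. By \eqref{Taylor}, only terms containing at least $m$ factors $\zeta$ survive in $A_\zeta\Theta\psi$ on $\{x\le2\}$. Moreover, $A_\wedge\psi=0$, and $[A_\zeta,\omega]-[A_\wedge,\omega]=O(h)$. Hence, for some $k$ and all $\psi\in\Sing$,
\[
\|\omega\Theta\psi-\omega\psi\|+\|A_\zeta\omega\Theta\psi-A_\wedge\omega\psi\|\le Ch|\log h|^k|\psi|.
\]
By \eqref{Coeff}, \eqref{Dmin}, and \eqref{Ell}, we also have $\|(A_\zeta-A_\wedge)\chi v\|\le Cht\|\chi v\|_{A_\wedge}$. Since $\chi\omega=\omega$ and the sum \eqref{Dmax} is topological, we conclude that
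\[
\|\chi u-\chi\hat u\|+\|T_\zeta\chi u-T_{\wedge,\zeta}\chi\hat u\|\le Cht\|\chi\hat u\|_{A_\wedge}.
\]
As $ht\to0$, the graph norms of $\chi u$ and $\chi\hat u$ are comparable. Multiplication by $\chi$ is uniformly bounded in both graph norms, by \eqref{Ell} and \eqref{Comm}. So we may take $u'=\chi\hat u$ in one direction and $u'=\chi u$ in the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We use the notation of Section~\ref{sec-Dilations} and write $\delta=\delta(\lambda)$, $\Gamma=\Gamma(\eps)$. For small $h$ the hypotheses give
\[
\delta\ge h^{1-\eta},\qquad\Gamma\le h^{-C'},
\]
where $C'=1$ if $\ell=1$, and $C'$ depends on $c$ otherwise. If $\ell\ge2$ they also give $\eps^\ell\ge h^{1/4}$. We write $\nu\approx\delta$ if $\Gamma^{-N}\delta\le\nu\le\Gamma^N\delta$ for small $h$, with an exponent $N$ that does not depend on $\eta$, $c$, $\lambda$, or $D$.

Increase $N_0$ so that $C_1a^{-\ell}\le\Gamma(a)^{N_0}$ for $0<a\le\pi$. Define $\eps_1$ and $\tau_1$ by
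\[
\Gamma(\eps_1)^{N_0}=h^{-\eta/8},\qquad\eps+m\tau_1=\max(\eps,\eps_1).
\]
For small $h$ we have $\tau_1\le\tau_0$. If $\ell=1$, we also have $\tau_1\le h^\gamma$ with $\gamma=\eta/(9N_0)$. So the results of Section~\ref{sec-Dilations} apply for $0\le\tau\le\tau_1$.

\smallskip
{\sc Step 1:} \emph{Comparison with the model operator.} Let $\zeta=he^{i\tau_1}$. By Corollary~\ref{Model},
\[
\nu(T_{\wedge,\zeta})\approx\delta,\qquad\nu(T_{\wedge,\zeta})\ge h^{1-7\eta/8}.
\]
At this value of $\tau$ we have $L\le\min(h^{-\eta/8},\Gamma^{N_0})$. With $t$ and $\beta$ from Lemma~\ref{Compare}, it follows that $t\ge L$ and
\[
\beta+2^{-t/L}=O(h^{1-\eta/4})=o\big(\nu(T_{\wedge,\zeta})\big).
\]
Lemma~\ref{Glue}, applied in both orders, gives $\nu(T_\zeta)\approx\delta$.

\smallskip
{\sc Step 2:} \emph{Rotation to $\tau=0$.} By Proposition~\ref{DiffIneq} and \eqref{GammaInt},
\[
\nu(T_h)\le\Gamma^C\big(\nu(T_\zeta)+O(h^\infty)\big),\qquad
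\nu(T_\zeta)\le\Gamma^C\big(\nu(T_h)+O(h^\infty)\big).
\]
Since $\Gamma$ and $1/\delta$ are bounded by powers of $1/h$, the error terms are negligible. Thus $\nu(T_h)\approx\delta$, say with exponent $N_1$.

\smallskip
{\sc Step 3:} \emph{Transfer to $M$.} Let $T=h^m(A_\Dom-\lambda)$, and now take $t=x_*/(2h)$ and $L=C_1\eps^{-\ell}$. The isometry $\kappa_h$ identifies the sets $\{r\le2t\}$ in $M$ and in $Y^\wedge$. Over these sets it identifies $T$ with $T_h$ and $\Dom$ with $\Dom_h$. So Lemma~\ref{Glue} applies in both orders with $\beta=0$.

If $\ell\ge2$, then $t/L\ge h^{-1/4}/(2C_1)$, and so $2^{-t/L}=O(h^\infty)$. If $\ell=1$, then
\[
\frac tL=\frac{x_*\eps}{2C_1h}\ge\frac{c\,m\,x_*}{2C_1}\log\frac1h .
\]
In that case we fix $c_0$ so that $2^{-t/L}\le h^{N_1+2}$ for $c\ge c_0$, and note that $\nu(T_h)\ge h^{N_1+1}$. In both cases $2^{-t/L}=o(\nu(T_h))$. Since $L\le\Gamma^{N_0}$, we obtain $\nu(T)\approx\delta$.

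As $T$ has index zero, it is invertible, and $\nu(T)^{-1}=1+|\lambda|\,\|(A_\Dom-\lambda)^{-1}\|$. This is \eqref{MainEst}.
\end{proof}

\section{Examples}\label{sec-Examples}

In this section $M=[0,1]$, with coordinate $t$. We take $x=t$ near $0$ and $x=1-t$ near $1$. We work in $L^2(0,1)$, which is carried to $H$ by multiplication with a power of $x$. The exponents $z$ of the singular functions $x^z\log^kx$ then satisfy $-\frac12<\Re z<m-\frac12$.

\begin{example}[The case $\ell=1$]
Let $A=-(1-t)\partial_t^2(1-t)^{-1}$ and $\Lambda=\C\setminus[0,\infty)$. The model operators at the two ends are $-\partial_x^2$ and $-x\partial_x^2x^{-1}$. So
\[
\Sing=\operatorname{span}\{1,x\}\oplus\operatorname{span}\{x\}.
\]
Let $\lambda=k^2$ with $\Im k>0$. The decaying solutions at the two ends are $e^{ikx}$ and $xe^{ikx}$, and they have nonzero singular parts. The decaying solutions of the adjoint equations are $e^{-i\bar kx}$ and $x^{-1}e^{-i\bar kx}$, and they are not in the minimal domain either. Hence \eqref{Ray} holds, and $K_\lambda$ is spanned by $(1+ikx,0)$ and $(0,x)$.

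The line $D=\C(x,x)$ is $\kappa$-invariant and complementary to $K_\lambda$, so $\delta$ is a positive constant. For $u=(1-t)v$, the domain $\Dom$ is given by the conditions
\[
v(0)=0,\qquad v(1)=v'(0).
\]
Thus $k^2$ is an eigenvalue whenever $\sin k=k$. This equation has infinitely many roots, and they satisfy $|\Im k|=\log|2k|+o(1)$. The corresponding eigenvalues satisfy
\[
\eps(\lambda)\sim|\lambda|^{-1/2}\log|\lambda|=\alpha(|\lambda|).
\]
So $\alpha$ is optimal for $\ell=1$, and $c$ cannot be taken arbitrarily small.

The classical bound $C|\lambda|^{-1}\eps^{-1}$ also fails. For large $k$ with $b=\Im k\ge8\log|k|$, take
\[
v=\omega(bt)k^{-1}\sin kt+\omega(8(1-t))e^{ik(1-t)}.
\]
Then $u=(1-t)v\in\Dom$, $\|(A-\lambda)u\|\le Cb^{1/2}$, and $\|u\|\ge b^{-3/2}/C$. Hence $\|(A_\Dom-\lambda)^{-1}\|\ge|\lambda|^{-1}\eps^{-2}/C$.
\end{example}

\begin{example}[The case $\ell\ge2$]
Let $\mathrm e_1,\dots,\mathrm e_\ell$ be the standard basis of $\C^\ell$. Define $Su=(u_2,\dots,u_\ell,0)$ and $Gu=u_1\mathrm e_\ell$. For $V\in C^\infty[0,1]$, let
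\[
A\binom uv=\binom{(I-iS)^{-1}(D_tu+it^{-1}Gu)}{-D_tv+Vu_1}
\]
act on functions with values in $\C^\ell\oplus\C$. Let $\Lambda$ be the upper half plane. The symbol has the eigenvalue $\xi$, with a Jordan block of size $\ell$, and the simple eigenvalue $-\xi$. The model operators and the domains do not depend on $V$.

The singular functions are $(x^Ga,a')$ at $t=0$ and the constants $(a,a')$ at $t=1$, where $a\in\C^\ell$ and $a'\in\C$. Since $G^2=0$, all indicial exponents are zero. So every nonzero solution of a model equation or of its adjoint has a nonzero singular part. At $t=0$ the substitution $u=e^{i\lambda t}w$ turns the equation for $u$ into
\begin{equation}\label{wODE}
w'=\lambda Sw+t^{-1}Gw.
\end{equation}
The solutions of \eqref{wODE} grow subexponentially, because $S$ is nilpotent. Thus at $t=0$ the decaying solutions are exactly those with $v=0$. At $t=1$ they are exactly those with $u=0$. Hence \eqref{Ray} holds.

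Let $D$ be given by $a=a'\mathrm e_\ell$ at $t=0$ and by $a'=0$ at $t=1$. This space is $\kappa$-invariant, since $G\mathrm e_\ell=0$, and it is complementary to $K$. So $\delta$ is a positive constant.

\smallskip
\emph{Claim. For every positive continuous function $\phi$ that tends to zero at infinity, there is $V$ such that $A_\Dom$ has eigenvalues $\lambda_j\to\infty$ in $\Lambda$ with $\eps(\lambda_j)>\phi(|\lambda_j|)\alpha(|\lambda_j|)$.}
\smallskip

The entire function
\[
\Phi(z)=\frac{z^{\ell-1}}{(\ell-1)!}\,{}_0F_{\ell-1}\Big(;\frac{\ell}{\ell-1},\frac{\ell+1}{\ell-1},\dots,2;\frac{z^{\ell-1}}{(\ell-1)^\ell}\Big)
\]
solves $z\Phi^{(\ell)}=\Phi$. So $w_j=\Phi^{(j-1)}(\lambda t)$ solves \eqref{wODE}, with $w(0)=\mathrm e_\ell$. Solving for $v$ with $v(0)=1$, we see that $\lambda$ is an eigenvalue whenever
\[
F_V(\lambda)=1+i\int_0^1V(t)e^{2i\lambda t}\Phi(\lambda t)\,dt=0.
\]
We have $|\Phi(z)|\le\Phi(|z|)$. By \cite[\S16.11]{DLMF}, in a sector around $\R_+$,
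\[
\Phi(z)\sim C_\Phi z^{b}\exp\Big(\frac\ell{\ell-1}z^{1-1/\ell}\Big)
\]
for some $C_\Phi>0$ and real $b$. For small $\eps>0$ put $g(z)=e^{2ie^{i\eps}z}\Phi(e^{i\eps}z)$ and $r=(4\eps)^{-\ell}$. Since $2r\eps=\frac12r^{1-1/\ell}$, it follows that
\begin{equation}\label{gBound}
|g(z)|\asymp|g(r)|\ge\exp\big(\tfrac14(4\eps)^{1-\ell}\big)\quad\text{for }|z-r|\le2.
\end{equation}

We may assume that $\phi(s)\ge1/\log s$. Consider the curve $\lambda=se^{i\eps}$ with $\eps=2\phi(s)\alpha(s)$. Along it, $|g(r)|$ grows faster than any power of $s$, and $r/s\to0$. Also $\Im\lambda\ge s/(\log s)^2$ for large $s$. Hence $F_V(\lambda)\to1$ along the curve for every $V\in C_0^\infty(0,1)$.

Let $\psi\ge0$ be a nonzero test function supported in $(-1,1)$, and put
\[
V_s(t)=s\,\psi(st-r)\overline{g(st)}\,|g(r)|^{-2}.
\]
By \eqref{gBound} and Cauchy's estimates, $V_s\to0$ in every $C^j$ norm as $s\to\infty$, while $\int V_s(t)g(st)\,dt\asymp1$. So, given $V\in C_0^\infty(0,1)$ and $j$, we can add to $V$ a multiple of some $V_s$, arbitrarily small in $C^j$, to create a zero of $F_V$ on the curve with $s>j$. This zero is isolated, since $F_V(0)=1$. By Rouch\'e's theorem it moves only slightly under all sufficiently small later changes of $V$. Repeating this for $j=1,2,\dots$ with summable changes proves the claim.

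The growth of $\Gamma$ is also optimal, up to the exponent $N$. Take $V=0$, $u=e^{i\lambda t}w$, and $v=\omega(|\lambda|t)$, where $\eps=\arg\lambda$ is small and $|\lambda|\ge r+1$. Then $(u,v)\in\Dom$ and $\|(A-\lambda)(u,v)\|\le C|\lambda|^{1/2}$. On the other hand, $\|u\|\ge|\lambda|^{-1/2}|g(r)|/C$. By \eqref{gBound}, $|\lambda|\,\|(A_\Dom-\lambda)^{-1}\|\ge\Gamma(\eps)^{4^{-\ell}}/C$.
\end{example}

\begin{example}[The condition on $\delta$]
Let $A=-e^{f}\partial_t^2e^{-f}$ with $f=t^2(1-t)$. On $u=e^fv$ impose the conditions $v(0)=v(1)$ and $v'(0)=-v'(1)$. The index is zero. Every $\lambda=k^2$ is an eigenvalue, with $v=\cos k(t-\frac12)$.

Write $a_j+b_jx$ for the singular functions at $t=j$. Then $K_\lambda=\{b_0=ika_0,\ b_1=ika_1\}$. The construction in \cite{GKM2} gives $\theta^{-1}1=1$ at $t=0$ and $\theta^{-1}1=1+2x$ at $t=1$. Hence
\[
\kappa_hD=\{a_0=a_1,\ b_0-b_1=ha_0\},
\]
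and $\delta(\lambda)\asymp h=|\lambda|^{-1/2}$. So the exponent $1/m$ in Theorem~\ref{Main} cannot be increased.
\end{example}

\appendix
\section{A local semiclassical estimate}

Let $U_0\Subset U\subset\R^n$ be open sets. Let $F:U\times\R^n\to\cT^*M$ range over a family of fiberwise linear isomorphisms that is bounded in $C^\infty$ and has bounded fiberwise inverses. Let $p=\csym(A)\circ F$, written in uniformly smooth unitary trivializations. We write $\Op(b)=b(z,\hbar D)$, and $\|\cdot\|_m$ for the semiclassical $H^m$ norm.

\begin{lemma}\label{Local}
There is $C$ such that, for $\mu\in\Lambda$ with $|\mu|=1$, $\eps=\eps(\mu)$, and $\hbar\le\eps^\ell/C$,
\[
\eps^\ell\|v\|_m\le C\|(\Op(p)-\mu)v\|
\]
for all $v\in H^m$ supported in $U_0$. The same holds for $p^*$ and $\bar\mu$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under taking adjoints. By ellipticity, $\|v\|_m\le C(\|v\|+\|(\Op(p)-\mu)v\|)$, so it suffices to estimate $\|v\|$. If $\eps$ is bounded below, the lemma is the standard elliptic estimate with parameter.

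Let $\eps$ be small. After a rotation, the nearer boundary ray is $\R_+$. We treat the case in which $\mu$ lies above it; the other case is symmetric. After changing $\hbar$ and $\eps$ by bounded factors, we may assume that $\mu=1+i\eps$. Choose $0<d<1/2$ so that the disc $\Delta$ with center $\mu_*=1+id$ and radius $d$ satisfies $\overline\Delta\setminus\{1\}\subset\Lambda$. Fix $\phi\in C_0^\infty(U)$ with $\phi=1$ near $\overline U_0$.

\smallskip
\emph{The case $\ell=1$.} Write $\sigma=\csym(A)$. There is a smooth Hermitian metric $\mathfrak s$ on the pullback of $E$ to $\cT^*M$, independent of $\xi$ for large $\xi$, such that
\begin{equation}\label{Symmetrizer}
(\sigma-\mu_*)^*\mathfrak s\,(\sigma-\mu_*)\ge d^2\mathfrak s .
\end{equation}
If $\sigma$ is normal this is clear, because it has no eigenvalue in $\Delta$. Otherwise we use that \eqref{Symmetrizer} is linear in $\mathfrak s$, so that local solutions can be patched together. For large $\xi$ any fixed metric will do. Near any other point, split off the smooth eigenline that belongs to the simple eigenvalue near $1$, if there is one. On this line \eqref{Symmetrizer} holds for every metric. On the complementary invariant subbundle, $(\sigma-\mu_*)^{-1}$ has spectral radius less than $1/d$. So it has norm less than $1/d$ locally, in a suitable metric. Take the orthogonal sum of the two metrics.

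Pull $\mathfrak s$ back by $F$, and let $S=\Op(\phi\,\mathfrak s^{1/2})$. Then $\|Sv\|\asymp\|v\|$ for small $\hbar$. The sharp G\aa rding inequality for systems \cite{LN} and \eqref{Symmetrizer} give
\[
d^2\|Sv\|^2\le\|S(\Op(p)-\mu_*)v\|^2+C\hbar\|v\|_m^2 .
\]
Put $\mathsf f=\|(\Op(p)-\mu)v\|$. Since $|\mu-\mu_*|=d-\eps$, we have
\[
\|S(\Op(p)-\mu_*)v\|\le C\mathsf f+(d-\eps)\|Sv\|.
\]
Hence $\eps\|v\|^2\le C(\mathsf f^2+\mathsf f\|v\|+\hbar\|v\|^2)$. This gives $\eps\|v\|\le C\mathsf f$ if $\hbar/\eps$ is small.

\smallskip
\emph{The case $\ell\ge2$.} Let $q=\det(p-\mu)$, and let $e$ be the rank of $E$. By compactness, a fixed neighborhood of $1$ contains at most $\ell$ eigenvalues of $p$, counted with multiplicity. All eigenvalues are at distance at least $\eps$ from $\mu$. Hence $|q|\ge\eps^\ell\langle\xi\rangle^{me}/C$. We claim that, for $z$ near the support of $\phi$,
\begin{equation}\label{Bronshtein}
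|\partial_{z,\xi}^\beta q|\le C_\beta\eps^{-|\beta|}|q| .
\end{equation}
This is clear for large $\xi$, and for $|\beta|\ge\ell$. So let $X=(z,\xi)$ stay in a bounded set.

The map $\mathcal M(w)=i(w-1)/(1+2id-w)$ sends $\Delta$ onto the upper half plane, and $\mathcal M(\mu)=i\eps'$ with $\eps'\asymp\eps$. Its pole lies in $\Lambda$, so $\mathcal M(p)$ is smooth. The monic polynomial $f(w)=\det(w-\mathcal M(p))$ has no roots with $\Im w>0$, and $|f(i\eps')|\asymp|q|$. Let $f^*(w)=\overline{f(\bar w)}$ and
\[
f_\pm=\tfrac12\big((1\mp i)f+(1\pm i)f^*\big).
\]
The polynomials $f_\pm$ are monic and have real coefficients. For $\Im w>0$ we have $|f^*|<|f|$, unless $f^*=f$. As in the Hermite--Biehler theorem, it follows that $f_\pm$ have only real roots. It also follows that $|f|\asymp|f_+|+|f_-|$ for $\Im w>0$.

We now use Bronshtein's theorem \cite{Br79}, in the form \cite[Theorem~2.2]{PR}. It states that the ordered roots of a smooth family of monic polynomials of degree $e$ with only real roots are locally Lipschitz, with constants controlled by the $C^e$ norms of the coefficients. If $|X'-X|\le\eps$, each linear factor of $f_\pm(i\eps')$ therefore changes by at most a bounded factor. So $|q(X')|\le C|q(X)|$. On this ball, the Taylor polynomial of $q$ at $X$ of degree $\ell-1$ differs from $q$ by $O(\eps^\ell)=O(|q(X)|)$. It is thus $O(|q(X)|)$ on the ball. Estimating its coefficients proves \eqref{Bronshtein}.

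Let $p^\sharp$ be the adjugate matrix of $p-\mu$. Then
\[
(\Op(p)-\mu)\Op(p^\sharp)=\Op(q)+\hbar\Op(q'),
\]
where $q'$ is a polynomial in $\xi$ of degree at most $me$ with uniformly smooth coefficients. Let $\mathcal Q=\Op(p^\sharp)\Op(\phi/q)$. The Leibniz formula gives $(\Op(p)-\mu)\mathcal Q=\phi+\mathcal R$, with
\[
\mathcal R=\Op\Big(\sum_{\beta\ne0}\frac{\hbar^{|\beta|}}{\beta!}\,\partial_\xi^\beta q\;D_z^\beta\frac\phi q\Big)+\hbar\Op(q')\Op(\phi/q).
\]
Since $\hbar\le\eps^2$, the Calder\'on--Vaillancourt theorem and a rescaling show that $\Op(b)$ is uniformly bounded on $L^2$ if $|\partial^\beta b|\le C_\beta\eps^{-|\beta|}$ for all $\beta$. By \eqref{Bronshtein} and the lower bound for $|q|$, we get
\[
\|\mathcal Q\|\le C\eps^{-\ell},\qquad\|\mathcal R\|\le C\hbar(\eps^{-2}+\eps^{-\ell})\le\tfrac12 .
\]
For $v$ supported in $U_0$ we have
\[
\|v\|^2=(\mathcal Qv,(\Op(p)-\mu)^\star v)-(\mathcal Rv,v).
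\]
Therefore $\eps^\ell\|v\|\le C\|(\Op(p)-\mu)^\star v\|$. Finally, $\Op(p)^\star=\Op(p^*)+O(\hbar)$ from $H^m$ to $L^2$. This proves the estimate for $p^*$ and $\bar\mu$. Interchanging $p$ and $p^*$ proves it for $p$ and $\mu$.
\end{proof}

\end{document}
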